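\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{thmintro}{Theorem}
\renewcommand{\thethmintro}{\Alph{thmintro}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\Zset}{\mathbb Z}
\newcommand{\Rset}{\mathbb R}
\newcommand{\Cset}{\mathbb C}
\newcommand{\om}{\omega}
\newcommand{\ka}{\kappa}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ep}{\epsilon}
\newcommand{\mm}{\mathfrak m}
\newcommand{\sk}{\mathrm{sk}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title[Maximal green sequences for layered quivers]
{Maximal green sequences and Jacobi-finiteness \\ for layered quivers}
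\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that, for quivers assembled from strongly coupled layers of finite type, three properties are equivalent: having a maximal green sequence, having a reddening sequence, and having a Jacobi-finite nondegenerate potential. They are decided by a greedy algorithm. The result applies to almost all completions of any partially specified quiver whose fully specified subquivers are of finite type. We also classify the valued quivers that admit a full layered $T$-system in the sense of Yakimov, and show that for a symmetric CGL extension every layered green sequence can be prolonged to a maximal one.
\end{abstract}
\maketitle

\section{Introduction}
\subsection{Setting}
Maximal green sequences and reddening sequences \cite{K1} are mutation sequences that turn every vertex of a framed quiver red. In a maximal green sequence only green vertices may be mutated. Such sequences produce dilogarithm identities \cite{K1}, and their existence is the usual hypothesis in theorems on canonical bases of cluster algebras \cite{GHKK,Q}. For a quiver $Q$, consider the following properties:
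\begin{enumerate}
\item $Q$ has a maximal green sequence;
\item $Q$ has a reddening sequence;
\item $Q$ has a nondegenerate potential with finite dimensional Jacobian algebra.
\end{enumerate}
One has (1) $\Rightarrow$ (2) $\Rightarrow$ (3), see \cite{BDP,K3}. Neither implication can be reversed. The oriented triangle with multiplicities $2,3,2$ satisfies (2) but not (1) \cite{M}, and the triangle with multiplicities $2,2,2$ satisfies (3) but not (2), see \cite{K3}.

Existence theorems have therefore mostly been proved by writing down a sequence. This was done for
\begin{enumerate}
\item[(a)] quivers of finite mutation type, with known exceptions \cite{Mi};
\item[(b)] double Bott--Samelson cells \cite{SW};
\item[(c)] quivers glued from smaller ones \cite{CL,BMRYZ}, among them the Zamolodchikov periodic quivers \cite{Ch}.
\end{enumerate}
Yakimov \cite{Y} recently treated the cluster structures \cite{GY1,GY2} on symmetric quantum and Poisson Cauchon--Goodearl--Letzter (CGL) extensions. Their vertices are divided into layers of type $A$. He isolated a class of mutation sequences adapted to the layers, the full layered $T$-systems, and proved that they are maximal green.

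\subsection{Layered quivers}
We show that layers of finite type make it unnecessary to find a sequence in advance. Mutating greedily either succeeds or stops at a canonical obstruction. When the layers are strongly coupled, this obstruction rules out even property (3).

Write $b_{ij}$ for the number of arrows $i\to j$ minus the number of arrows $j\to i$. A quiver is of \emph{finite type} if it is mutation equivalent to a disjoint union of Dynkin quivers of types $A$, $D$, $E$.

\begin{thmintro}\label{A}
Let $G$ be a graph on a finite set, and prescribe an integer $b_{ij}=-b_{ji}$, possibly zero, for each edge $\{i,j\}$ of $G$. Assume that the prescribed quiver on every clique of $G$ is of finite type. Complete these data to a quiver $Q$ by choosing the remaining $b_{ij}$ in $[-X,X]$. For all completions outside an explicit set of density $O(X^{-1/2})$, the following hold.
\begin{enumerate}
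\item[(a)] Properties \textup{(1)}, \textup{(2)} and \textup{(3)} are equivalent. They are satisfied whenever $Q$ has a rigid potential.
\item[(b)] They are decided by one run of a greedy algorithm, with no backtracking.
\item[(c)] There are finitely many maximal green sequences, any two of them are related by square and pentagon moves, and their lengths form an interval.
\end{enumerate}
\end{thmintro}

Theorem \ref{A} is deduced in Section \ref{sJ} from Theorem \ref{main}, which proves the equivalence under an explicit inequality on the coupling. The layers in that theorem may overlap.

Disjoint layers can be treated with no condition on the coupling. Suppose that the vertices of a valued quiver $Q$ are partitioned into layers, each of which is a connected ordinary quiver of finite type. Call a green sequence \emph{layered} if no vertex receives an arrow from another layer at the moment it is mutated. Let $Q[N]$ be obtained from $Q$ by multiplying all $b_{ij}$ between different layers by $N$.

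\begin{thmintro}\label{B}
Let $Q$ be partitioned in this way.
\begin{enumerate}
\item[(a)] If $Q$ has a layered maximal green sequence, then every layered green sequence can be prolonged to one. Any two layered maximal green sequences are related by square and pentagon moves.
\item[(b)] If $Q$ is an ordinary quiver, the following are equivalent: $Q$ has a layered maximal green sequence; $Q[2]$ satisfies \textup{(1)}; $Q[N]$ satisfies \textup{(2)} for infinitely many $N$; $Q[N]$ satisfies \textup{(3)} for infinitely many $N$.
\end{enumerate}
\end{thmintro}

Thus, in a family of quivers that is closed under $Q\mapsto Q[N]$, Jacobi-finiteness of all members already implies that all members have maximal green sequences. The quivers of words for symmetric Cartan matrices form such a family.

Our last theorem determines the exact scope of Yakimov's construction. A layer of type $A_n$ has the positive roots $\ep_a-\ep_b$, $1\le a<b\le n+1$. The arrows between the layers define a skew-symmetric pairing $\ka$ of these roots.

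\begin{thmintro}\label{C}
A valued quiver with a partition into totally ordered layers admits a full layered $T$-system if and only if every layer is a linearly oriented quiver $1\leftarrow2\leftarrow\cdots\leftarrow n$ and the following directed graph is acyclic. Its vertices are the positive roots of all layers. Its edges are
\[
\ep_a-\ep_b\longrightarrow\ep_a-\ep_{b+1}\quad\text{and}\quad
\ep_a-\ep_b\longrightarrow\ep_{a+1}-\ep_b
\]
inside each layer, and $\al\to\be$ whenever $\ka(\al,\be)>0$. The full layered $T$-systems are in bijection with the linear extensions of this graph.
\end{thmintro}

Theorem \ref{C} is proved in Section \ref{sT}. There we also show that the couplings with a $T$-system fill cones of full dimension, and we apply Theorem \ref{B} to CGL extensions.
\medskip

\noindent
\textbf{Remark.}

(1) Several ingredients come from earlier work. For disjoint layers, layered mutations are the green component preserving mutations of Bucher, Machacek, Runburg, Yeck and Zewde \cite{BMRYZ}. They proved that a component preserving shuffle of maximal green sequences is maximal green. Xie \cite{X} proposed searching for maximal green sequences by green mutations that respect the multiple arrows, and the necessity of this restriction was proved in \cite{BHIT}. Square and pentagon moves were used to study lengths in finite and tame types in \cite{GMc,HI}. The Golod--Shafarevich inequality was applied to potential algebras in \cite{IS}. The new points here are that the greedy search is confluent, and that its failure can be detected by this inequality.

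(2) The finite type assumption in Theorem \ref{A} cannot be dropped, and the inequality in Theorem \ref{main} has the correct order of magnitude, see Example \ref{sharp}.

(3) We do not settle the existence problem for arbitrary quivers. Nor do we address the conjecture in \cite{Y} on prime quotients of CGL extensions.

\subsection*{Notation}
Quivers are finite and have no loops or $2$-cycles. The vertex set is $I$, the standard basis of $\Zset^I$ is $(e_i)$, and $Q|_L$ is the full subquiver on $L\subseteq I$. We put $[x]_+=\max(x,0)$. Algebras are over $\Cset$ and modules are finite dimensional.

\section{Preliminaries on green sequences and Jacobian algebras}
This section fixes conventions and states the known results that we use.

\subsection{Green sequences as sequences of vectors}
Let $\om$ be the skew-symmetric form on $\Zset^I$ with $\om(e_i,e_j)=b_{ij}$. Frame $Q$ by adding a frozen vertex $i'$ and an arrow $i\to i'$ for each $i$. After a sequence of mutations, the $c$-vector $c_j\in\Zset^I$ counts, with signs, the arrows from $j$ to the frozen vertices. Each $c$-vector is nonzero and is either nonnegative (\emph{green}) or nonpositive (\emph{red}) \cite{DWZ2}. A mutation sequence is \emph{green} if only green vertices are mutated, and \emph{reddening} if all vertices are red at its end. It is \emph{maximal green} if it is both.

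By induction from the mutation rule, along a green sequence the current quiver has exchange matrix $(\om(c_i,c_j))$, and mutation at a green $c$-vector $\be$ acts by
\begin{equation}\label{rule}
\be\longmapsto-\be,\qquad c\longmapsto c+[\om(c,\be)]_+\,\be\quad(c\ne\be).
\end{equation}
We therefore identify vertices with their $c$-vectors. We record a green sequence by the vectors $(\be_1,\dots,\be_r)$ at which it mutates, and write $C_p$ for the set of $c$-vectors after $p$ steps.

\begin{lemma}\label{polygon}
Let $\al,\be$ be distinct green elements of $C_p$.
\begin{enumerate}
\item[(a)] If $\om(\al,\be)=0$, the continuations $(\al,\be)$ and $(\be,\al)$ end at the same set.
\item[(b)] If $\om(\al,\be)=1$, the continuations $(\al,\be)$ and $(\be,\al+\be,\al)$ end at the same set.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{rule}, each continuation replaces $\{\al,\be\}$ by $\{-\al,-\be\}$. Let $c$ be another element of $C_p$, and put $x=\om(c,\al)$ and $y=\om(c,\be)$. In (a), both continuations send $c$ to $c+[x]_+\al+[y]_+\be$. In (b), the first sends $c$ to $c+[x]_+\al+[y+[x]_+]_+\be$. The second sends it to
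\[
c+\max\bigl(z,\,x-[y]_+\bigr)\al+\bigl([y]_++z\bigr)\be,\qquad z=[x+y-[y]_+]_+.
\]
These agree, as one sees by treating $y\ge0$ and $y<0$ separately.
\end{proof}

Exchanging the two continuations inside a green sequence is a \emph{square move} in case (a) and a \emph{pentagon move} in case (b).

The next theorem is stated for valued quivers. Its source uses the opposite orientation convention.

\begin{theorem}[{\cite[Theorem 4]{BHIT}}]\label{head}
A maximal green sequence never mutates a vertex $k$ which at that moment receives an arrow $j\to k$ with $|b_{jk}b_{kj}|\ge4$.
\end{theorem}

\subsection{Jacobian algebras}\label{jac}
Let $J(Q,W)$ be the completed Jacobian algebra of a potential $W$. The potential is \emph{rigid} if every cycle is cyclically equivalent to an element of the Jacobian ideal. We use the following facts.
\begin{enumerate}
\item[(J1)] Nondegenerate potentials exist, and rigid potentials are nondegenerate. Rigidity and finite dimensionality of $J(Q,W)$ are preserved by mutation and by restriction to a full subquiver \cite[\S\S6--8]{DWZ1}.
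\item[(J2)] The restriction $W|_L$ of a nondegenerate potential is nondegenerate \cite{LF}. The $J(Q,W)$-modules supported on $L$ are the $J(Q|_L,W|_L)$-modules.
\item[(J3)] If $Q$ is of finite type and $W$ is nondegenerate, then $J(Q,W)$ is the cluster-tilted algebra with quiver $Q$, and it has finitely many indecomposable modules \cite{BIRS,BMR}.
\item[(J4)] If $Q$ has a reddening sequence, then $J(Q,W)$ is finite dimensional for every nondegenerate $W$ \cite{BDP,K3}.
\end{enumerate}

Fix a nondegenerate $W$ and put $J=J(Q,W)$.

\begin{proposition}\label{torsion}
Let $(\be_1,\dots,\be_r)$ be a green sequence.
\begin{enumerate}
\item[(a)] The $\be_p$ are the dimension vectors of pairwise non-isomorphic indecomposable $J$-modules. Up to sign, every element of $C_r$ is the dimension vector of an indecomposable $J$-module.
\item[(b)] If $c\in C_r$ is red, then $-c$ is a nonnegative combination of $\be_1,\dots,\be_r$.
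\item[(c)] If $c\in C_r$ is green and $p\le r$, then $c$ is a nonnegative combination of the elements of $C_p$.
\end{enumerate}
\end{proposition}
\begin{proof}
We use the description of mutation by tilting \cite[\S3]{N}, \cite[\S7]{K2}; see also the appendix of \cite{K3}. It provides torsion pairs $(\mathcal T_p,\mathcal F_p)$ of $J$-modules and modules $S_p\in\mathcal F_{p-1}$ of dimension vector $\be_p$, with the following properties.
\begin{itemize}
\item The class $\mathcal T_p$ consists of the modules filtered by copies of $S_1,\dots,S_p$.
\item The tilted heart $\mathcal H_p$, generated by $\mathcal F_p$ and $\mathcal T_p[-1]$, has finite length. The classes of its simple objects are the elements of $C_p$.
\item The module $S_p$ is simple in $\mathcal H_{p-1}$.
\end{itemize}
A simple object of $\mathcal H_r$ is indecomposable. It lies in $\mathcal F_r$ if its class is green, and in $\mathcal T_r[-1]$ if its class is red. For $p<q$ we have $S_p\in\mathcal T_{q-1}$ and $S_q\in\mathcal F_{q-1}$, so $S_p\not\cong S_q$. This proves (a) and (b). Part (c) follows from $\mathcal F_r\subseteq\mathcal F_p\subseteq\mathcal H_p$.
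\end{proof}

\section{Layered green sequences}
Here we set up the greedy algorithm, prove that its outcome does not depend on the choices made, and describe the quiver at which it stops.

\subsection{Layerings}
If $Q|_L$ is of finite type, let $\Phi_L\subset\Zset^L$ be the finite set of dimension vectors of indecomposable modules over its cluster-tilted algebra. It depends only on $Q|_L$. For a Dynkin quiver it is the set of positive roots.

\begin{definition}\label{layering}
A \emph{layering} of $Q$ is a collection of subsets $L\subseteq I$, called \emph{layers}, which cover $I$ and for which each $Q|_L$ is of finite type.
\begin{enumerate}
\item[(a)] The elements of $\Phi=\bigcup_L\Phi_L$ are called \emph{roots}. Two vectors are \emph{linked} if some layer contains the supports of both.
\item[(b)] The \emph{coupling form} $\ka$ is the skew-symmetric form with $\ka(e_i,e_j)=0$ if $e_i,e_j$ are linked, and $\ka(e_i,e_j)=b_{ij}$ otherwise.
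\item[(c)] The layering is \emph{separated} if $\sgn\om(\al,\be)=\sgn\ka(\al,\be)$ for all unlinked roots $\al,\be$, where $\sgn0=0$.
\item[(d)] We write $m$ and $M$ for the smallest and largest nonzero values of $|\om(\al,\be)|$ on unlinked roots. If there are no such values, we put $m=\infty$ and $M=1$.
\end{enumerate}
\end{definition}

The form $\ka$ vanishes on linked pairs. A layering by disjoint layers is always separated, since then $\om=\ka$ on unlinked roots. In Sections \ref{sgreedy} and \ref{soutcome} we fix a separated layering.

\subsection{The greedy algorithm}\label{sgreedy}
\begin{definition}
An element $\be$ of a set $C$ of $c$-vectors is \emph{free} if $\ka(\be,c)\ge0$ for all $c\in C$. A green sequence is \emph{layered} if each $\be_p$ is free in $C_{p-1}$. A layered green sequence is \emph{complete} if its final set has no free green element.
\end{definition}

The greedy algorithm mutates at any free green vector for as long as one exists.

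\begin{lemma}\label{basic}
\hfill
\begin{enumerate}
\item[(a)] Along a layered green sequence all $c$-vectors lie in $\pm\Phi$. A $c$-vector is free if and only if it receives no arrow from an unlinked one.
\item[(b)] The lengths of layered green sequences are bounded.
\item[(c)] At the end of any green sequence, two linked green vectors are joined by at most one arrow.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) We have $C_0\subseteq\Phi$. Suppose that $C_p\subseteq\pm\Phi$. On pairs of elements of $C_p$, the form $\ka$ vanishes if they are linked and has the sign of $\om$ otherwise. This gives the description of the free vectors. By \eqref{rule}, mutation at a free green $\be$ changes only vectors linked to $\be$. So each element of $C_{p+1}$ is supported on a layer. It lies in $\pm\Phi$ by Proposition \ref{torsion}(a), (J2) and (J3).

(b) By (J2) and (J3), only finitely many indecomposable $J$-modules are supported on layers. Now apply (a) and Proposition \ref{torsion}(a).

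(c) Suppose that $\al,\be$ are linked and green, with $\om(\al,\be)=b\ge2$. Put $\gamma_0=-\al$, $\gamma_1=\be$ and $\gamma_{p+1}=b\gamma_p-\gamma_{p-1}$. Then $\gamma_p\ge0$ for all $p\ge1$. By \eqref{rule}, $(\gamma_1,\gamma_2,\dots)$ is an infinite green continuation. All its vectors are supported on one layer, which contradicts the finiteness used in (b).
\end{proof}

For disjoint layers, part (a) shows that our definition of a layered sequence agrees with the one in the introduction.

\subsection{The outcome}\label{soutcome}
\begin{theorem}\label{greedy}
For a separated layering the following hold.
\begin{enumerate}
\item[(a)] Any two complete layered green sequences are related by square and pentagon moves through complete layered green sequences. In particular, they end at the same set $C_\infty$, and their lengths form an interval.
\item[(b)] Every green element of $C_\infty$ receives an arrow from an unlinked \emph{green} element of $C_\infty$.
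\item[(c)] If $m\ge2$, every maximal green sequence of $Q$ is layered. In this case $Q$ has a maximal green sequence if and only if all elements of $C_\infty$ are red.
\end{enumerate}
\end{theorem}
\begin{proof}
(a) We follow the pattern of Newman's diamond lemma. Let $C$ be reached by a layered green sequence. We show that any two complete continuations from $C$ are related by moves. The proof is by induction on the maximal length of a layered continuation from $C$, which is finite by Lemma \ref{basic}(b).

If the two continuations are empty, there is nothing to prove. If they start with the same vector, the induction hypothesis applies. Suppose that they start with $\al\ne\be$. Both vectors are free, so $\ka(\al,\be)=0$. If they are unlinked, then $\om(\al,\be)=0$. If they are linked, then $|\om(\al,\be)|\le1$ by Lemma \ref{basic}(c). Lemma \ref{polygon} gives two continuations $\mathbf p$ and $\mathbf p'$ which start with $\al$ and $\be$, respectively, and differ by a move.

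Both $\mathbf p$ and $\mathbf p'$ are layered. Indeed, they mutate only at $\al$, $\be$ and possibly $\al+\be$. Every $c$-vector met along them is congruent to an element of $C$ modulo $\Zset\al+\Zset\be$. The functionals $\ka(\al,\cdot)$ and $\ka(\be,\cdot)$ are nonnegative on $C$ and vanish on $\Zset\al+\Zset\be$.

Choose a complete continuation $\mathbf q$ from the common end of $\mathbf p$ and $\mathbf p'$. By induction, the two given continuations are related by moves to $\mathbf p\mathbf q$ and to $\mathbf p'\mathbf q$. These differ by one move. A move preserves the final set and changes the length by at most one, so (a) follows.

(b) Let $(\be_1,\dots,\be_r)$ be complete and let $c\in C_r$ be green. For each $p$, the functional $\ka(\be_p,\cdot)$ is nonnegative on $C_{p-1}$. By Proposition \ref{torsion}(c), $\ka(\be_p,c)\ge0$. Proposition \ref{torsion}(b) now gives
\begin{equation}\label{redgreen}
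\ka(c,c')\ge0\qquad\text{for all red }c'\in C_r.
\end{equation}
Since $c$ is not free, $\ka(c,c')<0$ for some $c'\in C_r$. This $c'$ is green by \eqref{redgreen}, and it is not linked to $c$. Since the layering is separated, $\om(c',c)>0$.

(c) Suppose that the first $p$ steps of a maximal green sequence are layered. Unlinked elements of $C_p$ are joined by no arrow or by at least $m\ge2$ arrows. By Theorem \ref{head}, $\be_{p+1}$ receives no arrow from an unlinked vector, so it is free. The second assertion follows from (a).
\end{proof}

\begin{example}
Consider the cycle $1\to2\xrightarrow{p}3\to4\xrightarrow{q}1$ with $p\ge q\ge1$ and layers $\{1,2\}$, $\{3,4\}$. One run of the algorithm is
\[
e_2,\quad e_4,\quad e_1+e_2,\quad e_3+e_4,\quad e_1,\quad e_3,
\]
and it is maximal green. Now take the cycle $1\to2\xrightarrow{p}3\to4\xrightarrow{q}5\to6\xrightarrow{r}1$, with a third layer $\{5,6\}$. The algorithm stops after $e_2,e_4,e_6$. The green vectors $e_1+e_2$, $e_3+e_4$, $e_5+e_6$ then form an oriented triangle with multiplicities $p,q,r$. Hence there is no maximal green sequence when $p,q,r\ge2$.
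\end{example}

\subsection{Valued couplings}\label{valued}
Let $B$ be skew-symmetrizable, with $d_ib_{ij}=-d_jb_{ji}$ for positive integers $d_i$. Suppose that $I$ is partitioned into layers, each a connected ordinary quiver of finite type. Then $d_i$ is constant on each layer. Define a skew-symmetric matrix $B^{\sk}$ by
\[
b^{\sk}_{ij}=\begin{cases}b_{ij}&\text{if $i$ and $j$ lie in the same layer},\\ d_ib_{ij}&\text{otherwise.}\end{cases}
\]
By the coupling form of $B$ we mean that of $B^{\sk}$.

\begin{lemma}\label{sk}
The matrices $B$ and $B^{\sk}$ have the same layered green sequences, with the same $c$-vectors. For every $N\ge1$, the same is true of $Q$ and $Q[N]$.
\end{lemma}
\begin{proof}
Let $k$ be green and receive arrows only from its own layer. Mutation at $k$ reverses the arrows at $k$, and replaces $b_{ij}$ by $b_{ij}+b_{ik}b_{kj}$ for each path $i\to k\to j$. The entry $b_{ji}$ is then determined by skew-symmetrizability. Here $i$ lies in the layer of $k$. So the entries inside the layers change independently of the coupling, and so do the $c$-vectors. If $j$ is in another layer, then $d_ib_{ij}$ is replaced by $d_ib_{ij}+b_{ik}(d_kb_{kj})$. Thus the mutation commutes with $B\mapsto B^{\sk}$ and with $Q\mapsto Q[N]$. Both operations preserve the signs of all entries, and the lemma follows by induction.
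\end{proof}

Theorem \ref{B}(a) follows from Lemma \ref{sk} and Theorem \ref{greedy}(a).

\section{Jacobi-finiteness and maximal green sequences}\label{sJ}
We now show that, for strong coupling, the green part of $C_\infty$ is an algebraic obstruction.

\subsection{A Golod--Shafarevich estimate}
The following lemma is a quiver form of the inequality of Golod--Shafarevich and Vinberg \cite{GS,V}.

\begin{lemma}\label{GS}
Let $p\ge3$. Suppose that every vertex of a nonempty quiver has at least $p$ incoming arrows and at most $p^2/4$ outgoing arrows. Then every potential on this quiver has an infinite dimensional Jacobian algebra.
\end{lemma}
\begin{proof}
Let $A$ be the Jacobian algebra of a potential $W$, and let $\mm$ be its arrow ideal. We compose paths from left to right. Put $A_r=A/\mm^r$ for $r\ge1$ and $A_r=0$ for $r\le0$, and let $a_i(r)=\dim e_iA_r$, where $e_i$ now denotes the idempotent at $i$.

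For an arrow $y\colon j\to i$, the relation $\partial_yW$ is a combination of paths from $i$ to $j$ of length at least two. Splitting off the first arrow of each path gives, for $r\ge1$, an exact sequence
\[
\bigoplus_{y\colon j\to i}e_jA_{r-2}\longrightarrow
\bigoplus_{x\colon i\to j}e_jA_{r-1}\longrightarrow e_iA_r\longrightarrow\Cset\longrightarrow0 .
\]
Its first map is induced by left multiplication by the $\partial_yW$. Hence
\[
a_i(r)-\sum_{x\colon i\to j}a_j(r-1)+\sum_{y\colon j\to i}a_j(r-2)\ge1 .
\]
Suppose that $A$ is finite dimensional. Then the series $h_j=\sum_ra_j(r)t^r$ converge at $t=2/p<1$. Multiply the inequality by $t^r$ and sum over $r\ge1$ and over $i$. We obtain
\[
\sum_jh_j\bigl(1-t\,\mathrm{in}(j)+t^2\,\mathrm{out}(j)\bigr)>0,
\]
where $\mathrm{in}(j)$ and $\mathrm{out}(j)$ count the incoming and outgoing arrows at $j$. But $h_j\ge0$, and every bracket is at most $1-2+1=0$. This is a contradiction.
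\end{proof}

\subsection{The equivalence}
\begin{theorem}\label{main}
Let $Q$ be a quiver on $n$ vertices with a separated layering such that
\begin{equation}\label{gap}
m^2\ge4nM .
\end{equation}
Then each of the properties \textup{(1)}, \textup{(2)}, \textup{(3)} is equivalent to the condition that all elements of $C_\infty$ are red. This condition holds if $Q$ has a rigid potential.
\end{theorem}
\begin{proof}
If all elements of $C_\infty$ are red, then (1) holds. So does (2), and (3) follows from (J1) and (J4).

Suppose that $C_\infty$ has a green element. Let $Q'$ be the full subquiver of the final quiver on the green vertices. By Theorem \ref{greedy}(b), $m$ is finite and every vertex of $Q'$ receives at least $m$ arrows from some other vertex of $Q'$. Since $M\ge m$, the inequality \eqref{gap} gives $m\ge4n$. By Lemma \ref{basic}, the number of arrows between two vertices of $Q'$ is either at most $1$ or between $m$ and $M$. So each vertex of $Q'$ has at most $nM\le m^2/4$ outgoing arrows in $Q'$. By Lemma \ref{GS} and (J1), property (3) fails. Therefore (1) and (2) fail as well.

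By (J1), it remains to show that $Q'$ has no rigid potential. Every vertex of $Q'$ receives a multiple arrow, so there is an oriented cycle of multiple arrows. Choose a shortest one, with multiplicities $m_1,\dots,m_r$, where $r\ge3$. Restrict to its vertices. All chords are simple arrows, because a multiple chord would give a shorter cycle.

Let $Z$ be the span, up to rotation, of the cyclic paths that go once around the chosen cycle. Its dimension is $P=m_1\cdots m_r$. Let $\pi$ be the projection from potentials to $Z$ that kills all other cyclic paths. If $W$ is rigid, then $Z$ is spanned by the elements $\pi(u\,\partial_aW)$, where $a$ is an arrow and $u$ is a path parallel to $a$. We count those that can be nonzero.
\begin{itemize}
\item If $a$ lies on the cycle, then $u$ must be an arrow. This gives at most $\sum_im_i^2$ elements, and $m_i^2\le MP/m^2\le P/(4n)$.
\item If $a$ is a chord, then $u$ must follow the cycle for at most $r-2$ steps. This gives at most $P/m^2$ elements for each of the fewer than $n^2$ chords.
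\end{itemize}
The total is at most $P/4+P/16<P$. Hence no potential is rigid.
\end{proof}

\subsection{Proofs of Theorems \ref{A} and \ref{B}(b)}
\begin{proof}[Proof of Theorem \ref{A}]
Take the cliques of $G$ as layers. The set $\Phi$ does not depend on the completion. Let $\al,\be$ be unlinked roots. Their supports are cliques whose union is not a clique. So there is a non-edge $\{i,j\}$ of $G$ with
\[
\al_i\ne0,\qquad\be_j\ne0,\qquad\al_j=\be_i=0 .
\]
Thus $\ka(\al,\be)$ is a nonzero linear form in the free entries, since the coefficient of $b_{ij}$ in it is $\al_i\be_j$. The difference $\om(\al,\be)-\ka(\al,\be)$ is independent of the free entries.

Choose constants $K_0,K_1\ge1$ such that $|\om-\ka|\le K_0$ and $|\om|\le K_1X$ on all unlinked pairs of roots, for all $X\ge1$. Call a completion \emph{exceptional} if
\[
|\ka(\al,\be)|\le K_0+2\sqrt{nK_1X}
\]
for some unlinked roots $\al,\be$. There are finitely many such pairs, so the exceptional completions have density $O(X^{-1/2})$. For every other completion the layering is separated and \eqref{gap} holds. In particular, $m\ge2$. Parts (a) and (b) follow from Theorem \ref{main}. Part (c) follows from Lemma \ref{basic}(b) and Theorem \ref{greedy}.
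\end{proof}

For a nonexceptional completion, the run of the algorithm depends only on the signs of the linear forms $\ka(\al,\be)$. Indeed, mutation at a free vector uses the values of $\om$ only on linked pairs. Consequently, the proportion of completions with a maximal green sequence converges as $X\to\infty$. The limit is the normalized volume of a union of rational polytopes in the cube.

\begin{proof}[Proof of Theorem \ref{B}\textup{(b)}]
By Lemma \ref{sk}, all the quivers $Q[N]$ have the same set $C_\infty$. If its elements are red, every $Q[N]$ satisfies (1), (2) and (3). Suppose that it has a green element. Then $m$ is finite, and passing to $Q[N]$ multiplies $m$ and $M$ by $N$. Theorem \ref{greedy}(c) shows that $Q[2]$ fails (1). Theorem \ref{main} shows that $Q[N]$ fails (2) and (3) for all $N\ge4nM/m^2$.
\end{proof}

\begin{example}\label{sharp}
By Theorem \ref{head}, an oriented triangle whose multiplicities are all at least two has no maximal green sequence. It has a reddening sequence if it is mutation equivalent to an acyclic quiver \cite{M}.

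(a) The triangle with multiplicities $m,m,m^2$ is one mutation away from an acyclic quiver. For its layering by single vertices, $M=m^2$. So \eqref{gap} cannot be replaced by $m^2\ge M$, however large $m$ is.

(b) Consider the triangle with multiplicities $2,x,y$, where $2\le x<y$. A mutation replaces $(x,y)$ by $(2x-y,x)$, and repeating this leads to an acyclic quiver. The case $x>y$ is symmetric. So if one prescribes a double arrow between two of three vertices, asymptotically a quarter of all completions satisfy (2) but not (1).
\end{example}

\section{Layered $T$-systems and CGL extensions}\label{sT}
In this section the layers are disjoint and the coupling may be valued. We prove Theorem \ref{C}, construct $T$-systems from concave functions, and return to CGL extensions.

\subsection{Proof of Theorem \ref{C}}
We recall \cite[Definitions 4.1 and 4.3]{Y}. Number the vertices of each layer $1,\dots,n$, where $n$ depends on the layer. A mutation sequence is a \emph{layered $T$-system} if two conditions hold at each step. The arrows into the mutated vertex are simple arrows from its predecessor and its successor in the layer, when these exist. All arrows out of it go to other layers.

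The system is \emph{full} if its restriction to each layer is a shuffle of the rows
\[
(1,2,\dots,n+1-a),\qquad a=1,\dots,n,
\]
in which entry $i$ of row $a$ comes after entry $i+1$ of row $a-1$. Label entry $i$ of row $a$ by the pair $(a,b)=(a,a+i)$. The allowed shuffles are then the linear extensions of the product order on the pairs $1\le a<b\le n+1$.

Write $e_i=\ep_i-\ep_{i+1}$, and attach the root $\ep_a-\ep_b$ to the pair $(a,b)$.

\begin{lemma}\label{typeA}
Every allowed shuffle is a maximal green sequence of $1\leftarrow\cdots\leftarrow n$ that mutates only at sinks. Its step $(a,b)$ mutates at the vector $\ep_a-\ep_b$. At any stage, a linear functional is nonnegative on all $c$-vectors if and only if it is nonpositive on the roots already used and nonnegative on the other positive roots.
\end{lemma}
\begin{proof}
The first assertion is \cite[Lemma 4.8]{Y}. By \eqref{rule}, after green sink mutations at $k_1,\dots,k_p$ the $c$-vectors are $\ep_{\tau(i)}-\ep_{\tau(i+1)}$, where $\tau=s_{k_1}\cdots s_{k_p}\in S_{n+1}$.

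If the rows are performed one after another, row $a$ moves the letter $a$ from the first position past $a+1,\dots,n+1$. So step $(a,b)$ interchanges the letters $a$ and $b$. Any other linear extension is obtained by transposing consecutive incomparable steps. The positions $b-a$ of two such steps differ by at least two, so the steps commute and keep their vectors. This proves the second assertion.

The used roots correspond to the pairs of letters that are out of order in $\tau$. Extend a functional to the span of the $\ep_a$. It is nonnegative on all $c$-vectors exactly when it weakly decreases along $\ep_{\tau(1)},\dots,\ep_{\tau(n+1)}$. This proves the third assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
Suppose that a full layered $T$-system exists. Its steps create arrows only between different layers, so inside the layers they merely reverse arrows. Every vertex is mutated at some time. Hence each layer is a path of simple arrows through $1,\dots,n$. The first mutation at $i$ precedes all mutations at $i+1$, so initially this edge is oriented $i\leftarrow i+1$. We may therefore assume that the layers have the stated form. By Lemma \ref{sk} we may also assume that $B$ is skew-symmetric.

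A shuffle of allowed sequences for the layers is the same as a total order on $\Phi$ that extends the product order on each layer. As long as such a shuffle is layered, each layer and its $c$-vectors evolve as in Lemma \ref{typeA}. So it is a layered $T$-system if and only if each root $\al$ is free when its turn comes.

Apply the last assertion of Lemma \ref{typeA} to $\ka(\al,\cdot)$ on each of the other layers. It shows that $\al$ is free if and only if $\ka(\al,\be)\ge0$ for all later roots $\be$ and $\ka(\al,\be)\le0$ for all earlier roots $\be$. This holds for every $\al$ exactly when the total order is a linear extension of the graph in the theorem.
\end{proof}

\subsection{$T$-systems from concave functions}
The proof shows that, for a fixed total order on $\Phi$, the admissible couplings form the polyhedral cone
\begin{equation}\label{cone}
\ka(\al,\be)\ge0\qquad\text{whenever $\al$ precedes $\be$}.
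\end{equation}
In particular they can be added, and they can be chosen independently for each pair of layers. The next corollary gives a large supply of them.

\begin{corollary}\label{kernel}
Let the layer $s$ be $1\leftarrow\cdots\leftarrow n_s$, and choose real numbers $x^s_1<\dots<x^s_{n_s+1}$. For $s\ne t$, let $\phi_{st}=\phi_{ts}$ be an odd function on $\Rset$ which is concave on $[0,\infty)$. Suppose that the coupling form of a valued quiver with these layers is induced by
\[
\ka(\ep^s_a,\ep^t_b)=\phi_{st}(x^t_b-x^s_a).
\]
Then any ordering of the roots $\ep^s_a-\ep^s_b$ by weakly increasing $x^s_a+x^s_b$ is a full layered $T$-system.
\end{corollary}
\begin{proof}
Such an ordering extends the product orders. Let $\al$ precede $\be$, and suppose that they lie in different layers. Let $x<x'$ and $y<y'$ be the corresponding numbers, and let $\phi$ be the corresponding function. Put
\[
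z=\frac{y+y'-x-x'}2\ge0,\qquad \psi(r)=\phi(z+r)+\phi(z-r).
\]
With $\ell=x'-x$ and $\ell'=y'-y$, we have
\[
\ka(\al,\be)=\psi\Bigl(\frac{|\ell-\ell'|}2\Bigr)-\psi\Bigl(\frac{\ell+\ell'}2\Bigr).
\]
By concavity, $\psi$ is weakly decreasing on $[0,z]$. For $r\ge z$ it equals $\phi(r+z)-\phi(r-z)$, which is weakly decreasing for the same reason. Hence \eqref{cone} holds.
\end{proof}

\begin{example}\label{words}
(a) Let $(a_{st})$ be a Cartan matrix with symmetrizer $(d_s)$. Let the $x^s_a$ be the positions of the letter $s$ in a word, and take $\phi_{st}=\tfrac12d_s|a_{st}|\sgn$. Two vertices of adjacent layers are then joined exactly when their intervals interlace. This is the mutable part of the Berenstein--Fomin--Zelevinsky quiver of the word \cite{BFZ}, and we recover the existence theorem of \cite{SW} for these quivers.

(b) For $\phi_{st}(z)=-z^3$ one finds $\ka(\al,\be)=6z\ell\ell'$. If the sums $x^s_a+x^s_b$ from different layers are distinct, all the inequalities \eqref{cone} between different layers are strict. The cone then has the full dimension $\sum_{s<t}n_sn_t$. By comparison, for two layers of given sizes, the couplings that come from words lie on finitely many rays.

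These quivers need not be triangular extensions. Suppose that all $n_s\ge2$, and that $x^s_1+x^s_2<x^t_{n_t}+x^t_{n_t+1}$ for all $s,t$. Then the first vertex of each layer has an arrow to the last vertex of every other layer. So all quivers in the interior of the cone are strongly connected.
\end{example}

\subsection{CGL extensions}
Let $R$ be a symmetric quantum or Poisson CGL extension satisfying the hypotheses of \cite[Theorem 5.6]{Y}. Let $B$ be the principal part of its initial exchange matrix, with the sign convention of \cite{Y}. The layers are the nonempty level sets of the function $\eta$ on the exchangeable indices. Denote their sizes by $n_s$. For $s\ne t$, let $u_{st}$ be the greatest common divisor of the entries $b_{ij}$ with $i$ in layer $s$ and $j$ in layer $t$.

\begin{corollary}\label{CGL}
\hfill
\begin{enumerate}
\item[(a)] Every layered green sequence of $B$ can be prolonged to a layered maximal green sequence.
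\item[(b)] Any two layered maximal green sequences of $B$ are related by square and pentagon moves. Their lengths form an interval with maximum $\sum_s\binom{n_s+1}2$.
\item[(c)] If $u_{st}u_{ts}\notin\{1,2,3\}$ for all $s\ne t$, then every maximal green sequence of $B$ is layered. In this case the maximal green sequences are exactly the runs of the greedy algorithm.
\end{enumerate}
\end{corollary}
\begin{proof}
By \cite[Proposition 5.7]{Y}, $B$ has a full layered $T$-system. Thus its layers are of type $A$, and it has a layered maximal green sequence that uses every root once. No layered green sequence is longer, by Proposition \ref{torsion}(a) and Gabriel's theorem. Parts (a) and (b) now follow from Lemma \ref{sk} and Theorem \ref{greedy}(a).

A layered mutation changes the block of $B$ between two layers by integral row or column operations. So its entries remain divisible by $u_{st}$. Under the hypothesis of (c), every arrow between different layers therefore continues to satisfy $|b_{ij}b_{ji}|\ge4$. Part (c) follows by induction from Theorem \ref{head}.
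\end{proof}

For the quiver of a word, the entries between the layers $s$ and $t$ are $0$ and $\pm a_{st}$. So part (c) applies to all quantum unipotent cells of symmetrizable Kac--Moody algebras with right-angled Weyl group. For these, the lengths of all maximal green sequences form an interval, as predicted in \cite{BDP}. Moreover, the quantum dilogarithm identity \cite{K1} attached to any two of the sequences is a consequence of the commutation and pentagon relations.

\end{document}
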